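\documentclass[letterpaper,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}[section]

\def\SC{{\rm SC}}
\def\LP{{\rm LP}}
\def\DP{{\rm DP}}
\def\OPT{{\rm OPT}}
\def\Ebb{\mathbb{E}}
\def\Pbb{\mathbb{P}}
\def\Real{\mathbb{R}}
\def\dbf{{\bf d}}
\def\Sscr{\mathcal{S}}
\def\Xscr{\mathcal{X}}
\def\Yscr{\mathcal{Y}}
\def\Sscrhat{\widehat{\mathcal{S}}}
\def\Shat{\widehat{S}}
\def\shat{\widehat{s}}
\def\Ybar{\bar{Y}}
\def\kbar{\bar{\kappa}}
\newcommand{\I}[1]{\mathbb{I}\{#1\}}

\title{A Short Proof of the Linear Programming Converse for Finite Blocklength Lossy Joint Source-Channel Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Jose and Kulkarni that a linear programming (LP) relaxation of lossy joint source-channel coding improves on the generalized converse of Kostina and Verd\'u. The proof sums one scalar inequality against a feasible point of the relaxation. It needs neither a construction of dual variables nor a case analysis, and it also yields the stronger form of the theorem. The underlying bound has one free function, and optimizing this function is shown to give the exact value of the relaxation. Further consequences are that the auxiliary random variable in the theorem can be omitted without loss, that the theorem attains the value of the relaxation for lossless transmission, and that the relaxation is tight for a $q$-ary uniform source over a $q$-ary symmetric channel, the last being a known result with a shorter proof.
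\end{abstract}

\begin{IEEEkeywords}
Converses, lossy joint source-channel coding, finite blocklength regime, linear programming relaxation, non-signaling codes.
\end{IEEEkeywords}

\section{Introduction}

Transmitting a source over a noisy channel at a fixed blocklength, with as small a probability of excess distortion as possible, is the optimization problem
\[
\SC\qquad \min_{f,g}\ \Pbb[d(S,\Shat)>\dbf]\qquad \mbox{s.t.}\quad X=f(S),\quad \Shat=g(Y).
\]
The source $S$ has law $P_S$, and the channel $P_{Y|X}$ turns $X$ into $Y$. A \emph{code} consists of an encoder $f:\Sscr\to\Xscr$ and a decoder $g:\Yscr\to\Sscrhat$. The distortion measure $d:\Sscr\times\Sscrhat\to[0,+\infty]$ and the level $\dbf\in[0,\infty)$ are given. A \emph{converse} is a lower bound on the optimal value of SC.

Kostina and Verd\'u \cite[Theorem 3]{KV} proved a converse in terms of the tilted information of the source and an auxiliary random variable $V$, which in applications is the type of the channel input. Jose and Kulkarni \cite{JK} relaxed SC to a linear program. Their main converse \cite[Theorem 5.3]{JK} says that the value of this program is at least the Kostina-Verd\'u bound with an extra nonnegative term. Its proof writes down four dual functions and verifies three families of dual constraints, the last of them in four sub-cases, with $V$ present throughout. We know of no other proof of the full statement.

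\subsection{Main Results}

We prove this theorem, together with its strengthening \cite[Theorem 5.8]{JK}, from the inequality
\begin{equation}\label{eq:scalar}
\min\{p,r\}\le \kappa p+(1-\kappa)r,\qquad \kappa\in\{0,1\}.
\end{equation}
Here $\kappa$ indicates excess distortion, $p$ is a source probability times a channel probability, and $r$ is any nonnegative function of the source symbol and the channel output. Summing \eqref{eq:scalar} against a feasible point of the relaxation gives a lower bound $B(r)$ on its objective value (Lemma~\ref{lem:overlap}). The Kostina-Verd\'u term and the extra term turn out to be the two branches of one minimum, so the theorem follows from a single choice of $r$. The variable $V$ is removed in this substitution and never meets the linear program.

We then show that $\max_r B(r)$ equals the value of the relaxation (Theorem~\ref{thm:exact}). Every converse for SC that comes from a dual feasible point is therefore implied by \eqref{eq:scalar}. This result is not needed for the proof of the main theorem.

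\subsection{Relation to Earlier Work}

Inequality \eqref{eq:scalar} is the classical reason why the two error probabilities of a binary test add up to at least the overlap of the two laws, an argument associated with Le Cam; see \cite[Chapter 2]{Tsy}. Elkayam and Feder \cite{EF} express the Neyman-Pearson function through such overlaps. Hypothesis testing converses for channel coding and joint source-channel coding appear in \cite{PPV,KV,VV}.

Two special cases of Lemma~\ref{lem:overlap} are known, and they are the closest earlier work. For channel coding, Matthews \cite{Mat} found the value of the non-signaling program as a sum of minima. It is noted in \cite{JK} that the channel coding case of the main converse follows from his formula. For a noiseless channel, Jose and Kulkarni \cite[Theorem 2.1]{JK2} later proved a metaconverse with a free function of the source symbol, and the remark after that theorem motivates it by a pointwise inequality of the same kind as \eqref{eq:scalar}. Lemma~\ref{lem:overlap} contains both bounds and allows a lossy source and a noisy channel together. Our treatment of $V$ is the familiar replacement of several output distributions by their uniform mixture, as in \cite{Hay}. We have not found Theorem~\ref{thm:exact} in the literature in this generality.

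\subsection{Outline}

Section~\ref{sec:prelim} sets up the relaxation and states the theorem, and Section~\ref{sec:proof} proves it. Section~\ref{sec:exact} finds the value of the relaxation. Section~\ref{sec:qary} treats the $q$-ary symmetric example, and Section~\ref{sec:concl} concludes. The one property of tilted information that is used, in \cite{JK} as well as here, is proved in the Appendix. The only outside result on which the paper depends is the duality theorem of linear programming.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

As in \cite{JK}, the alphabets $\Sscr,\Xscr,\Yscr,\Sscrhat$ are finite. Source symbols of probability zero play no role, so we take $P_S>0$. Logarithms are natural, $\I{\cdot}$ is an indicator, and $\OPT(\cdot)$ is the optimal value of a problem. We write $z=(s,x,y,\shat)$ and
\[
p(s,x,y)=P_S(s)P_{Y|X}(y|x),\qquad \kappa(s,\shat)=\I{d(s,\shat)>\dbf},\qquad \kbar=1-\kappa .
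\]

\subsection{The LP relaxation and its dual}

Problem LP of \cite{JK} minimizes $\sum_z\kappa(s,\shat)p(s,x,y)W(z)$ over stochastic kernels $Q_{X|S},Q_{\Shat|Y}$ and functions $W\ge0$ such that, for all values of the free arguments,
\begin{align}
\textstyle\sum_{\shat}W(z)&=Q_{X|S}(x|s),\tag{L1}\\
\textstyle\sum_{x}W(z)&=Q_{\Shat|Y}(\shat|y),\tag{L2}\\
Q_{X|S}(x|s)+Q_{\Shat|Y}(\shat|y)-W(z)&\le1.\tag{L3}
\end{align}
Its dual, DP, maximizes $\sum_s\gamma^a(s)+\sum_y\gamma^b(y)-\sum_z\mu(z)$ over real functions $\gamma^a,\gamma^b,\lambda^a,\lambda^b$ and $\mu\ge0$ such that
\begin{align}
\gamma^a(s)&\le\textstyle\sum_y\lambda^b(x,s,y)+\sum_{y,\shat}\mu(z),\tag{D1}\\
\gamma^b(y)&\le\textstyle\sum_s\lambda^a(s,\shat,y)+\sum_{s,x}\mu(z),\tag{D2}\\
\lambda^a(s,\shat,y)+\lambda^b(x,s,y)+\mu(z)&\le\kappa(s,\shat)p(s,x,y).\tag{D3}
\end{align}

A code $(f,g)$ gives a feasible point of LP: take $Q_{X|S}(x|s)=\I{x=f(s)}$ and $Q_{\Shat|Y}(\shat|y)=\I{\shat=g(y)}$, and let $W$ be their product. The objective value of this point is the excess distortion probability of the code. Also, $0\le W\le1$ at every feasible point. By the duality theorem \cite[Chapter 7]{Sch}, if the feasible region of a linear program is nonempty and bounded, then the program and its dual both have optimal solutions, with equal values. Hence, for every code,
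\begin{equation}\label{eq:chain}
\Pbb[d(S,\Shat)>\dbf]\ge\OPT(\SC)\ge\OPT(\LP)=\OPT(\DP),
\end{equation}
and the last value is attained.

\subsection{Tilted information}

Let $R(\Delta)=\inf\{I(S;\Shat):\Ebb[d(S,\Shat)]\le\Delta\}$ be the rate-distortion function. Following \cite{KV,JK}, suppose that $\dbf>\inf\{\Delta:R(\Delta)<\infty\}$, that $R(\dbf)$ is attained by $P_{\Shat^*|S}$ with output law $P_{\Shat^*}$, and that $\lambda^*=-R'(\dbf)>0$. The $\dbf$-tilted information is
\[
j(s)=-\log\sum_{\shat}P_{\Shat^*}(\shat)\,e^{\lambda^*(\dbf-d(s,\shat))}.
\]
For lossless transmission, where $\dbf=0$ and each $\shat$ has zero distortion from at most one $s$, one sets $j(s)=-\log P_S(s)$ instead. In both cases,
\begin{equation}\label{eq:A}
A:=\max_{\shat}\sum_sP_S(s)e^{j(s)}\kbar(s,\shat)\le1 .
\end{equation}
In the lossless case the sum has at most one nonzero term, which equals $1$. Otherwise, \eqref{eq:A} follows from $\kbar(s,\shat)\le e^{\lambda^*(\dbf-d(s,\shat))}$ and Csisz\'ar's inequality \cite{Csi}, proved in the Appendix:
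\begin{equation}\label{eq:csiszar}
\Ebb\bigl[e^{j(S)+\lambda^*(\dbf-d(S,\shat))}\bigr]\le1\qquad\mbox{for all }\shat\in\Sscrhat .
\end{equation}

\subsection{The converse of Jose and Kulkarni}

The converse has the following parameters: a real number $\gamma$, a positive integer $T$, and kernels $P_{V|X}$, $P_{Y|X,V}$, $P_{\Ybar|V}$, where $V$ takes values in $\{1,\dots,T\}$ and
\begin{equation}\label{eq:split}
\sum_{t=1}^TP_{V|X}(t|x)P_{Y|X,V}(y|x,t)=P_{Y|X}(y|x).
\end{equation}
Let $i(x;y|t)=\log\bigl(P_{Y|X,V}(y|x,t)/P_{\Ybar|V}(y|t)\bigr)$. This is read as $-\infty$ if the numerator vanishes, and as $+\infty$ if only the denominator does. Define
\begin{equation}\label{eq:Phi}
\begin{split}
\Phi(s,x)={}&\Pbb\bigl[j(s)-i(x;Y|V)\ge\gamma\bigr]\\
&+e^{j(s)-\gamma}\sum_{y,t}P_{V|X}(t|x)P_{\Ybar|V}(y|t)\,\I{j(s)-i(x;y|t)<\gamma},
\end{split}
\end{equation}
where $(V,Y)$ has the law $P_{V|X=x}P_{Y|X=x,V}$.

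\begin{theorem}[{Jose and Kulkarni \cite[Theorems 5.3 and 5.8]{JK}}]\label{thm:main}
For every code,
\begin{align}
\Pbb[d(S,\Shat)>\dbf]&\ge\OPT(\SC)\ge\OPT(\LP)=\OPT(\DP)\nonumber\\
&\ge\sup\Bigl\{\Ebb\bigl[\min_x\Phi(S,x)\bigr]-TAe^{-\gamma}\Bigr\}\label{eq:strong}\\
&\ge\sup\Bigl\{\Ebb\bigl[\min_x\Phi(S,x)\bigr]-Te^{-\gamma}\Bigr\},\label{eq:main}
\end{align}
where the suprema are over all the parameters. Moreover, DP has a feasible point whose objective value is at least \eqref{eq:strong}.
\end{theorem}

Bound \eqref{eq:main} is Theorem 5.3 of \cite{JK}, and \eqref{eq:strong} is Theorem 5.8. Discarding the nonnegative second term of $\Phi$ in \eqref{eq:main} leaves the code-independent converse of Kostina and Verd\'u \cite[Theorem 3]{KV}.

\section{Proof of the Converse}\label{sec:proof}

For $r:\Sscr\times\Yscr\to[0,\infty)$, define
\begin{equation}\label{eq:B}
B(r)=\sum_s\min_x\sum_y\min\{p(s,x,y),r(s,y)\}-\sum_y\max_{\shat}\sum_s\kbar(s,\shat)\,r(s,y).
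\end{equation}

\begin{lemma}[Overlap bound]\label{lem:overlap}
$\OPT(\LP)\ge B(r)$ for every $r\ge0$.
\end{lemma}

\begin{IEEEproof}
Take a feasible point of LP. By \eqref{eq:scalar}, $\kappa p\ge\min\{p,r\}-\kbar r$. Multiply by $W(z)$ and sum over $z$. Since $\min\{p,r\}$ does not involve $\shat$ and $\kbar r$ does not involve $x$, (L1) and (L2) give
\[
\sum_z\kappa pW\ \ge\ \sum_s\sum_xQ_{X|S}(x|s)\sum_y\min\{p,r\}\ -\ \sum_y\sum_{\shat}Q_{\Shat|Y}(\shat|y)\sum_s\kbar r .
\]
Bound each average over $x$ by the minimum and each average over $\shat$ by the maximum.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
Fix the parameters. The event $j(s)-i(x;y|t)\ge\gamma$ says that $P_{Y|X,V}(y|x,t)\le e^{j(s)-\gamma}P_{\Ybar|V}(y|t)$. The two terms of \eqref{eq:Phi} therefore combine into
\begin{equation}\label{eq:min}
\Phi(s,x)=\sum_y\sum_tP_{V|X}(t|x)\min\bigl\{P_{Y|X,V}(y|x,t),\ e^{j(s)-\gamma}P_{\Ybar|V}(y|t)\bigr\}.
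\end{equation}
Choose
\begin{equation}\label{eq:r}
r(s,y)=P_S(s)\,e^{j(s)-\gamma}\sum_tP_{\Ybar|V}(y|t).
\end{equation}
The sum over $t$ in \eqref{eq:min} is at most $P_{Y|X}(y|x)$, by \eqref{eq:split}. It is also at most $r(s,y)/P_S(s)$, since $P_{V|X}\le1$. Thus
\begin{equation}\label{eq:dom}
P_S(s)\Phi(s,x)\le\sum_y\min\{p(s,x,y),r(s,y)\}.
\end{equation}
The subtracted term in \eqref{eq:B} equals $Ae^{-\gamma}\sum_{y,t}P_{\Ybar|V}(y|t)=TAe^{-\gamma}$. Lemma~\ref{lem:overlap} now gives
\[
\OPT(\LP)\ge B(r)\ge\Ebb\bigl[\min_x\Phi(S,x)\bigr]-TAe^{-\gamma}.
\]
With \eqref{eq:chain} this proves \eqref{eq:strong}, and $A\le1$ gives \eqref{eq:main}. Any optimal solution of DP is a feasible point as claimed.
\end{IEEEproof}

The proof is complete. It also shows that the auxiliary random variable contributes nothing to the bound, so that Theorem 5.3 of \cite{JK} has the same value as its special case \cite[Corollary 5.4]{JK}.

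\begin{corollary}[$T=1$ suffices]\label{cor:T}
The suprema in \eqref{eq:strong} and \eqref{eq:main} do not change when they are restricted to $T=1$.
\end{corollary}

\begin{IEEEproof}
Replace $(T,\gamma,P_{\Ybar|V})$ by $\bigl(1,\ \gamma-\log T,\ \frac1T\sum_tP_{\Ybar|V=t}\bigr)$. This changes neither the function \eqref{eq:r} nor $Te^{-\gamma}$. For $T=1$, \eqref{eq:dom} is an equality, so $\Phi$ does not decrease.
\end{IEEEproof}

\begin{remark}[An explicit dual point]
Inequality \eqref{eq:scalar} is constraint (D3) for $\lambda^b=\min\{p,r\}$, $\lambda^a=-\kbar r$ and $\mu=0$. With $\gamma^a(s)=\min_x\sum_y\lambda^b$ and $\gamma^b(y)=\min_{\shat}\sum_s\lambda^a$, this is a feasible point of DP of value $B(r)$. For $T=1$ and $r$ as in \eqref{eq:r}, it is the point used in \cite{JK} for \eqref{eq:strong}. For $T>1$, our $\lambda^b$ is pointwise at least as large as theirs.
\end{remark}

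\begin{remark}[Other choices of $r$]
For a noiseless channel with $M$ inputs, take $r(s,y)=\phi(s)$ with $0\le\phi\le P_S$. Then $B(r)=\sum_s\phi(s)-M\max_{\shat}\sum_s\kbar(s,\shat)\phi(s)$, which is the metaconverse of \cite[Theorem 2.1]{JK2}. For channel coding, a function $r$ of $y$ alone gives the expression of Matthews \cite{Mat}.
\end{remark}

\section{The Exact Value of the LP Relaxation}\label{sec:exact}

We now show that Lemma~\ref{lem:overlap} loses nothing. It is suggested in \cite{JK} that constraint (L3), with its multiplier $\mu$, could lead to tighter converses. The later papers \cite{JK2,DK} omit this constraint. The next lemma, which uses the coupling interpretation of $W$ from \cite{JK2}, shows that the omission is harmless.

\begin{lemma}[(L3) is redundant]\label{lem:red}
The other constraints of LP imply (L3). Consequently, DP has an optimal solution with $\mu=0$.
\end{lemma}

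\begin{IEEEproof}
For fixed $s$ and $y$, the other constraints make $W(s,\cdot,y,\cdot)$ a probability distribution on $\Xscr\times\Sscrhat$ with marginals $Q_{X|S}(\cdot|s)$ and $Q_{\Shat|Y}(\cdot|y)$. The left side of (L3) is the probability that the first coordinate is $x$ or the second is $\shat$, so it is at most $1$. Now apply the duality theorem to LP without (L3), whose dual is DP with $\mu=0$.
\end{IEEEproof}

\begin{theorem}[Value of the relaxation]\label{thm:exact}
$\displaystyle\OPT(\LP)=\max_{r\ge0}B(r)$.
\end{theorem}

\begin{IEEEproof}
By Lemma~\ref{lem:overlap}, it is enough to find $r\ge0$ with $\OPT(\DP)\le B(r)$. Take an optimal solution of DP with $\mu=0$. By (D1) and (D2),
\begin{equation}\label{eq:dualval}
\OPT(\DP)\le\sum_s\min_x\sum_y\lambda^b(x,s,y)+\sum_y\min_{\shat}\sum_s\lambda^a(s,\shat,y).
\end{equation}
Subtracting a function of $(s,y)$ from $\lambda^a$ and adding it to $\lambda^b$ changes neither (D3) nor the right side of \eqref{eq:dualval}. We may therefore assume that $\max_{\shat}\lambda^a(s,\shat,y)=0$ for all $s,y$. Evaluating (D3) at a maximizing $\shat$ gives $\lambda^b\le p$. Put
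\[
r(s,y)=\max\Bigl\{0,\ \max_x\lambda^b(x,s,y)\Bigr\},
\]
so that $\lambda^b\le\min\{p,r\}$.

If $\kappa(s,\shat)=0$, then (D3) gives $\lambda^a(s,\shat,y)\le-\max_x\lambda^b(x,s,y)$. Since $\lambda^a\le0$ everywhere, it follows that $\lambda^a\le-\kbar r$ everywhere. Substituting the bounds on $\lambda^b$ and $\lambda^a$ in \eqref{eq:dualval} gives $\OPT(\DP)\le B(r)$.
\end{IEEEproof}

For lossless transmission, the choice \eqref{eq:r} already reaches the maximum. When the source is uniform, the following corollary is the formula of Matthews \cite{Mat}.

\begin{corollary}[Lossless transmission]
Let $\Sscrhat=\Sscr$, $d(s,\shat)=\I{s\ne\shat}$ and $\dbf=0$. For every source and channel, the bound \eqref{eq:main} equals $\OPT(\LP)$.
\end{corollary}

\begin{IEEEproof}
Let $r$ maximize $B$, and put $u(y)=\max_sr(s,y)$. The subtracted term in \eqref{eq:B} is $\sum_yu(y)$. Replacing $r(s,y)$ by $u(y)$ keeps this term and does not decrease the other, so $B(u)=\OPT(\LP)$.

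If $u\not\equiv0$, take $T=1$, $e^{-\gamma}=\sum_yu(y)$ and $P_{\Ybar}=e^{\gamma}u$. Since $P_S(s)e^{j(s)}=1$, the function \eqref{eq:r} is $u$. Since \eqref{eq:dom} is an equality, the expression in \eqref{eq:main} is $B(u)$. If $u\equiv0$, then $\OPT(\LP)=0$. The expression in \eqref{eq:main} is at least $-e^{-\gamma}$ for $T=1$, and we let $\gamma\to\infty$.
\end{IEEEproof}

\section{A $q$-ary Uniform Source over a $q$-ary Symmetric Channel}\label{sec:qary}

The feasible region of LP does not depend on the loss function. Lemma~\ref{lem:overlap} can thus be applied to an expected distortion, one level at a time. This gives the tightness result of \cite{JK} without the family of concave functions used there.

\begin{corollary}[{\cite[Corollary 7.4]{JK}}]
Let $q\ge2$, let all four alphabets be $\{0,\dots,q-1\}^n$, and let $S$ be uniform. Suppose the channel is memoryless and changes a symbol to each other symbol with probability $\epsilon/(q-1)$, where $0<\epsilon<1-1/q$. If the loss $\kappa$ in SC and LP is replaced by $d_H(s,\shat)/n$, where $d_H$ is the Hamming distance, then $\OPT(\SC)=\OPT(\LP)=\epsilon$.
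\end{corollary}

\begin{IEEEproof}
When $d_H(x,y)=k$, the channel probability is $c_k=(\epsilon/(q-1))^k(1-\epsilon)^{n-k}$, which decreases in $k$. Let $b_k$ be the size of a Hamming ball of radius $k$, and let $N$ be binomial with parameters $n$ and $\epsilon$. For the loss $\I{d_H>k}$, the constant function $r=q^{-n}c_k$ has
\[
B(r)=\bigl(c_kb_k+\Pbb[N>k]\bigr)-c_kb_k=\Pbb[N>k].
\]
Since $d_H=\sum_{k=0}^{n-1}\I{d_H>k}$, every feasible point of LP has objective value at least $\frac1n\sum_{k=0}^{n-1}\Pbb[N>k]=\epsilon$ for the loss $d_H/n$. Taking $f$ and $g$ to be identity maps attains $\epsilon$.
\end{IEEEproof}

\section{Conclusion}\label{sec:concl}

Both improvements of the Kostina-Verd\'u converse in \cite{JK} follow from \eqref{eq:scalar} and the two marginal constraints of the relaxation. For the excess distortion criterion, the resulting bound, optimized over one function $r(s,y)$, is the value of the relaxation. A better converse must therefore come from outside this relaxation. The networked problems of \cite{JK} have not been considered here.

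\appendix[Proof of Csisz\'ar's Inequality]

We include the standard variational proof of \eqref{eq:csiszar}. Write $\lambda=\lambda^*$ and $Q^*=P_{\Shat^*}$. For a distribution $Q$ on $\Sscrhat$, put
\[
Z_Q(s)=\sum_{\shat}Q(\shat)e^{-\lambda d(s,\shat)},\qquad F(Q)=-\Ebb[\log Z_Q(S)].
\]
Jensen's inequality, applied for each $s$ under $P_{\Shat^*|S=s}$, gives
\[
F(Q^*)\le I(S;\Shat^*)+\lambda\Ebb[d(S,\Shat^*)]\le R(\dbf)+\lambda\dbf .
\]
In particular, $Z_{Q^*}>0$ and $j$ is finite.

Next, let $Q$ be any distribution with $F(Q)<\infty$. Generate $\Shat$ from $S$ by the kernel $K(\shat|s)=Q(\shat)e^{-\lambda d(s,\shat)}/Z_Q(s)$, and let $\Delta<\infty$ be its mean distortion. By the nonnegativity of relative entropy,
\[
R(\Delta)\le I(S;\Shat)\le\Ebb\Bigl[\log\frac{K(\Shat|S)}{Q(\Shat)}\Bigr]=F(Q)-\lambda\Delta .
\]
Since $R$ is convex with slope $-\lambda$ at $\dbf$, we have $R(\Delta)+\lambda\Delta\ge R(\dbf)+\lambda\dbf$. Hence $F(Q)\ge F(Q^*)$, and $Q^*$ minimizes $F$.

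The derivative of $F$ at $Q^*$ in the direction of the point mass at $\shat$ is therefore nonnegative:
\[
1-\Ebb\Bigl[\frac{e^{-\lambda d(S,\shat)}}{Z_{Q^*}(S)}\Bigr]\ge0 .
\]
As $1/Z_{Q^*}(s)=e^{j(s)+\lambda\dbf}$, this is \eqref{eq:csiszar}.\hfill$\blacksquare$

\begin{thebibliography}{12}

\bibitem{KV} V.~Kostina and S.~Verd\'u, ``Lossy joint source-channel coding in the finite blocklength regime,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~5, pp.~2545--2575, 2013.

\bibitem{JK} S.~T. Jose and A.~A. Kulkarni, ``Linear programming-based converses for finite blocklength lossy joint source-channel coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~11, pp.~7066--7094, 2017; arXiv:1608.03165.

\bibitem{Tsy} A.~B. Tsybakov, \emph{Introduction to Nonparametric Estimation}. Springer, 2009.

\bibitem{EF} N.~Elkayam and M.~Feder, ``Variational formulas for the power of the binary hypothesis testing problem with applications,'' arXiv:1601.06810, 2016.

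\bibitem{PPV} Y.~Polyanskiy, H.~V. Poor, and S.~Verd\'u, ``Channel coding rate in the finite blocklength regime,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~5, pp.~2307--2359, 2010.

\bibitem{VV} G.~Vazquez-Vilar, A.~Tauste Campo, A.~Guill\'en i F\`abregas, and A.~Martinez, ``Bayesian $M$-ary hypothesis testing: The meta-converse and Verd\'u-Han bounds are tight,'' arXiv:1411.3292, 2014.

\bibitem{Mat} W.~Matthews, ``A linear program for the finite block length converse of Polyanskiy-Poor-Verd\'u via nonsignaling codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~12, pp.~7036--7044, 2012.

\bibitem{JK2} S.~T. Jose and A.~A. Kulkarni, ``Improved finite blocklength converses for Slepian-Wolf coding via linear programming,'' arXiv:1801.08693, 2018.

\bibitem{Hay} M.~Hayashi, ``Information spectrum approach to second-order coding rate in channel coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~11, pp.~4947--4966, 2009.

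\bibitem{Sch} A.~Schrijver, \emph{Theory of Linear and Integer Programming}. Wiley, 1986.

\bibitem{Csi} I.~Csisz\'ar, ``On an extremum problem of information theory,'' \emph{Studia Sci. Math. Hungar.}, vol.~9, pp.~57--71, 1974.

\bibitem{DK} A.~Dhingra and A.~A. Kulkarni, ``No coding advantage implies no no-signaling advantage,'' arXiv:2612.30675, 2026.

\end{thebibliography}

\end{document}
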